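# A direct proof of the generalized spectral condition for Wick power series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smirnov and Soloviev proved that Wick power series of a free field with indefinite metric satisfy the pseudo-Wightman axioms, with a spectral condition stated in terms of carrier cones. Their proof goes through a localization theory and a Paley–Wiener–Schwartz theorem for analytic functionals. We replace both by one explicit integral, which writes a test function as a superposition of exponentials $e^{ip\cdot z}$ with $z$ in the forward tube. The Wick series is then dominated by a geometric series. The proof gives the full theorem and removes one of its growth hypotheses.

## 1. The theorem and earlier work

### 1.1. Setting

Norms are Euclidean and $p\cdot z=\sum p_jz_j$. Using the Minkowski product would only reflect the spatial momenta. We put $\hat f(p)=\int e^{ip\cdot x}f(x)\,dx$. With this sign, the backward cones of [2] become forward cones. The letter $C$ denotes varying constants, and $H>1$ is one fixed, sufficiently large constant.

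Let $\mathsf d$ be the space-time dimension, $n\ge1$ and $N=n\mathsf d$. For $\theta\ge0$ set
$$V_\theta=\{(p^0,\mathbf p):|\mathbf p|\le(1+\theta)p^0\},\qquad K_\theta=\{p\in\mathbb R^N:\ p_m+\dots+p_n\in V_\theta,\ 1\le m\le n\},$$
and $K=K_0$. Fix a smooth function $\chi$, bounded with all its derivatives, that equals $1$ near $K$ and is supported within distance $1$ of $K$.

**The free field.** The framework is that of [1, §2] and [2]. The neutral scalar free field $\phi$ acts in a Fock space $\mathcal H$ with invariant cyclic vacuum $\Psi_0$. The indefinite form is $\langle\cdot,\cdot\rangle=(\cdot,J\cdot)$, where $J$ is a self-adjoint involution. The Wick monomials are Hermitian, covariant, mutually local tempered fields satisfying the ordinary spectral condition. Thus, for $\mathbf k\in\mathbb N^n$,
$$\int {:}\phi^{k_1}{:}(x_1)\cdots{:}\phi^{k_n}{:}(x_n)\,f(x)\,dx\ \Psi_0=u_{\mathbf k}(\hat f),$$
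where $u_{\mathbf k}$ is an $\mathcal H$-valued tempered distribution supported in $K$.

Let $\psi(z)$ be the holomorphic continuation of $\phi(x)\Psi_0$ to the forward tube. The two-point function and its Hilbert majorant satisfy
$$\mathbf w(\bar z-z')=\langle\psi(z),\psi(z')\rangle,\qquad \mathbf w_{\rm maj}(\bar z,z)=\|\psi(z)\|^2 .$$
The majorant bound assumed in [2] gives, for each $\theta>0$,
$$\|\psi(z)\|^2\le C_\theta\max\{1,\ w_{IR}(2|z|),\ w_{UV}(2|\operatorname{Im}z|)\},\qquad \operatorname{Im}z\in V_\theta^*\setminus\{0\}. \tag{1}$$
Here $V_\theta^*=\{(1+\theta)|\mathbf y|\le y^0\}$ is the dual cone and $C_\theta\ge1$. The function $w_{IR}\ge0$ is nondecreasing, and $w_{UV}\ge0$ is nonincreasing.

**Test functions.** Let $(a_k)$ and $(b_k)$ be positive sequences with
$$a_{k+l}\le CH^{k+l}a_ka_l,\qquad b_{k+l}\le CH^{k+l}b_kb_l. \tag{2}$$
Their indicator functions are $a(r)=\sup_k r^k/a_k$ and $b(s)=\sup_k s^k/b_k$. The space $S^b_a$ is the inductive limit of the Banach spaces with norms
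$$\|f\|_{A,B}=\sup_{x,\kappa}\frac{a(|x|/A)\,|\partial^\kappa f(x)|}{B^{|\kappa|}b_{|\kappa|}} .$$
As in [2], it is understood to be dense in the Schwartz space $\mathcal S$.

As usual [3, §3], the sequences are taken logarithmically convex with $a_0=b_0=1$. This is a normalization: $S^b_a$ depends on $(a_k)$, and its Fourier image $S^a_b$ on $(b_k)$, only through the indicator function.

Next let $\alpha,\beta\ge0$ be continuous, nondecreasing and unbounded on $[0,\infty)$, with
$$\alpha\ \text{convex},\qquad 2\beta(s)\le\beta(Hs). \tag{3}$$
Subtracting a constant, we assume $\alpha(0)=0$. For a cone $\Gamma$, let $\mathcal E(\Gamma)$ be the inductive limit over $A,B$ of the spaces of entire functions with finite norm
$$\|g\|_{\Gamma,A,B}=\sup_{p,q}|g(p+iq)|\exp\{-\alpha(A|q|)-\alpha(A\operatorname{dist}(p,\Gamma))+\beta(|p|/B)\}.$$

A *Gelfand–Shilov–Gurevich space* of [2] is a space $S^a_b=\mathcal E(\mathbb R^N)$ for which, up to normalization,
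$$a_k=\sup_r r^ke^{-\alpha_*(r)},\qquad b_k=\sup_s s^ke^{-\beta(s)},\qquad\text{where }\alpha_*(r)=\sup_{s>0}(rs-\alpha(s)).$$
We need only the immediate consequences
$$a(r)\le Ce^{\alpha_*(r)},\qquad b(s)\le Ce^{\beta(s)}. \tag{4}$$

A functional on $\mathcal E(\mathbb R^N)$ is *carried by $K$* if it extends continuously to the inductive limit of the spaces $\mathcal E(O)$ over all open cones $O\supset K\setminus\{0\}$.

**The series.** We consider $\varphi=\sum d_k\,{:}\phi^k{:}$, where
$$d_k\ge0,\qquad d_0=1,\qquad (k!\,d_k^2)^{1/k}\to0,\qquad d_kd_l\le CH^{k+l}d_{k+l}. \tag{5}$$
The function $F_L(w)=\sum_k L^kk!\,d_{2k}w^k$ is entire, since $k!\,d_{2k}\le((2k)!\,d_{2k}^2)^{1/2}$.

Apart from the trivial case $\varphi=1$, which we discard, (5) forces infinitely many $d_k$ to be positive. Put $k^+=\min\{l\ge k:d_l>0\}$, and call a sequence $c$ *admissible* if $|c_k|\le Cd_{k^+}$. This includes $d$, all subordinate sequences (those with $|c_k|\le Cd_k$), and all finitely supported sequences. For a tuple $\mathbf c=(c^1,\dots,c^n)$ of admissible sequences, write $c_{\mathbf k}=c^1_{k_1}\cdots c^n_{k_n}$.

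### 1.2. Statement

**Theorem.** *Assume (1) and (5), and suppose that for all $L,\epsilon>0$*
$$F_L(w_{IR}(r))\le C_{L,\epsilon}\,a(\epsilon r),\qquad \inf_{t>0}e^{st}F_L(w_{UV}(t))\le C_{L,\epsilon}\,b(\epsilon s). \tag{6}$$

**(a)** *For every admissible tuple $\mathbf c$, the series $\Psi_{\mathbf c}(f)=\sum_{\mathbf k}c_{\mathbf k}u_{\mathbf k}(\hat f)$ converges absolutely in $\mathcal H$ and is continuous on $S^b_a(\mathbb R^N)$.*

**(b)** *For admissible $c$, the series $\varphi_c=\sum c_k\,{:}\phi^k{:}$ converge as strong graph limits to operator-valued distributions on $S^b_a$, with a common dense invariant domain containing $\Psi_0$. They are mutually local and are covariant under a continuous pseudounitary representation of the Poincaré group. For real $c$ they are Hermitian. The vacuum is invariant, and it is cyclic for this family of fields.*

**(c)** *If $S^a_b$ is a Gelfand–Shilov–Gurevich space, then $\hat f\mapsto\Psi_{\mathbf c}(f)$ extends continuously to the inductive limit of the spaces $\mathcal E(K_\theta)$, $\theta>0$. In particular it is carried by $K$, which is the generalized spectral condition.*

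### 1.3. What was known and what is new

Smirnov and Soloviev proved convergence in [1]. The axioms, including the generalized spectral condition, are the main result of [2] (Theorem 10). That theorem has two further hypotheses.

- It assumes that $\log a(r)$ grows at most exponentially. The authors remark that this is inessential, and the summary [3] omits it, but their proof uses it.
- It assumes $\int_1^\infty\beta(s)s^{-2}ds<\infty$. For us this serves only to make locality non-vacuous.

The proof in [2] extends the method of Soloviev [4]. It first sums the series and then locates the carrier of the sum by a Paley–Wiener–Schwartz theorem. That theorem rests on an extension lemma, on density, kernel, decomposition and intersection theorems for spaces over cones, and on the edge-of-the-wedge and open mapping theorems. In general the decomposition requires Hörmander's $L^2$ estimates.

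Smirnov [5] later proved a stronger condition for the Wightman functions on the power-scale spaces $S^\alpha_\beta$. It uses products of conic neighbourhoods ("strong carrier cones"), and the Laplace transform theory of [5] is again built on [4]. The localization theory for general weights is developed further in [6]. I know of no earlier proof that avoids this machinery.

**The new contribution is a proof that uses none of it.** Each term of the series is tempered and supported in $K$, so it already acts on the larger test function space by $g\mapsto u_{\mathbf k}(\chi g)$. Only a uniform bound is missing, and Proposition 3 supplies it by direct integration. The Paley–Wiener–Schwartz isomorphism is neither used nor reproved.

The proof also removes the growth restriction on $a$. Moreover, $K_\theta$ is the product $V_\theta^n$ in the variables $p_m+\dots+p_n$, so (c) gives the strong form of the condition for general weights.

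Sections 2 and 3 contain all the analysis needed for the spectral condition. Section 4 is included so that even the convergence theorem of [1] need not be quoted.

## 2. A bound for one term

Fix $\theta>0$ and write $\Gamma=K_\theta$. Let $e_0=(1,\mathbf 0)$ and $\eta=(e_0,2e_0,\dots,ne_0)$. With $y_0=0$ we have
$$p\cdot y=\sum_{m=1}^n(p_m+\dots+p_n)\cdot(y_m-y_{m-1}).$$
Hence $|p|\le C\,p\cdot\eta$ on $K$. It also follows that, for $t>0$, the set
$$T_t=\mathbb R^N+i(t\eta+\Gamma^*)$$
consists of those $z=x+iy$ with $y_m-y_{m-1}\in te_0+V_\theta^*$ for all $m$.

For $z\in T_t$ put $e_z(\xi)=\chi(\xi)e^{i\xi\cdot z}$. A point $\xi\in\operatorname{supp}\chi$ lies within distance $1$ of some $\xi'\in K$, so $\xi\cdot y\ge t|\xi'|/C-|y|$. Therefore every Schwartz seminorm of $e_z$ is at most
$$C(1+t^{-m})\,e^{2|z|} \tag{7}$$
for some $C$ and $m$. If $u$ is tempered and supported in $K$, then $u(e_z)$ is its Laplace transform.

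**Lemma 1.** *There are a nondecreasing function $\omega\ge0$ and a nonincreasing function $\gamma\ge0$ such that*
$$e^{\omega(r)}\le C_\epsilon a(\epsilon r),\qquad \inf_{t>0}e^{st+\gamma(t)}\le C_\epsilon b(\epsilon s)\qquad\text{for all }\epsilon>0, \tag{8}$$
*and*
$$\|c_{\mathbf k}u_{\mathbf k}(e_z)\|\le C\,2^{-|\mathbf k|}\,e^{\omega(|z|)+\gamma(t)}\qquad(\mathbf k\in\mathbb N^n,\ t>0,\ z\in T_t). \tag{9}$$

*Proof.* Put $M=C_\theta\max\{1,w_{IR}(2|z|),w_{UV}(t)\}$. By (1), $\|\psi(z_j)\|^2\le M$. For $j<m$ and $z'=(z_m-z_j)/2$, (1) also gives
$$|\mathbf w(z_j-z_m)|=|\langle\psi(-\bar z'),\psi(z')\rangle|\le M .$$

Let $k=|\mathbf k|$. By Wick's theorem, $u_{\mathbf k}(e_z)$ is a sum over partial pairings of $k$ factors. A term with $r$ pairs is a product of $r$ numbers $\mathbf w(z_j-z_m)$ and a normally ordered product of $k-2r$ fields applied to $\Psi_0$. Its Fock norm is at most $\sqrt{(k-2r)!}\,M^{k/2}$. The number of such terms is at most $\binom k{2r}(2r-1)!!\le\binom k{2r}\sqrt{(2r)!}$. Summing over $r$,
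$$\|u_{\mathbf k}(e_z)\|^2\le k!\,(4M)^k .$$

Let $l=\sum_j k_j^+\ge k$. Applying the last inequality of (5) $2n-1$ times gives $|c_{\mathbf k}|^2\le CH^{4nl}d_{2l}$. With $L=16H^{4n}C_\theta$ we obtain
$$\|c_{\mathbf k}u_{\mathbf k}(e_z)\|^2\le C4^{-l}L^l\,l!\,d_{2l}(M/C_\theta)^l\le C4^{-k}F_L(1)\,F_L(w_{IR}(2|z|))\,F_L(w_{UV}(t)),$$
because $F_L\ge1$ on $[0,\infty)$. Take $\omega(r)=\log F_L(w_{IR}(2r))$ and $\gamma(t)=\log F_L(w_{UV}(t))$. Then (9) holds, and (8) follows from (6). ∎

Let $\mathcal B$ be the set of $\mathcal H$-valued tempered distributions $u$ supported in $K$ such that
$$\|u(e_z)\|\le e^{\omega(|z|)+\gamma(t)}\qquad(t>0,\ z\in T_t).$$
Lemma 1 says that $c_{\mathbf k}u_{\mathbf k}\in C2^{-|\mathbf k|}\mathcal B$. It therefore suffices to prove estimates that are uniform on $\mathcal B$.

## 3. Test functions as superpositions of exponentials

The following is a weighted Cauchy formula of Berndtsson–Andersson type [7]. Such formulas were used to obtain exponential representations by Berndtsson and Passare [8]. We prove the version we need. For $Z=\bar\zeta$ it is the Bargmann–Fock reproducing formula.

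Write $dV$ for Lebesgue measure on $\mathbb C^N$, $\bar\partial_l=\partial/\partial\bar\zeta_l$, and $\bar\partial Z=(\bar\partial_lZ_j)_{j,l}$.

**Lemma 2.** *Let $g$ be entire, let $Z:\mathbb C^N\to\mathbb C^N$ be locally Lipschitz, and let $\xi\in\mathbb C^N$. Put $G(\zeta)=g(\zeta)e^{Z(\zeta)\cdot(\xi-\zeta)}$. If $|G|\,(1+|\zeta|)(1+\|DZ\|)^N$ is integrable, then*
$$g(\xi)=\pi^{-N}\int G\,\det(\bar\partial Z)\,dV .$$

*Proof.* Replace $Z$ by $Z+\tau\overline{(\zeta-\xi)}$, with $\tau\ge0$. Then $G$ becomes $G_\tau=Ge^{-\tau|\zeta-\xi|^2}$, and $\bar\partial Z$ becomes $Q_\tau=\bar\partial Z+\tau I$. Let $Q_\tau^{jl}$ be the cofactors of $Q_\tau$. For smooth $Z$,
$$\bar\partial_lG_\tau=G_\tau\sum_m(\xi_m-\zeta_m)(Q_\tau)_{ml},\qquad \sum_l(Q_\tau)_{ml}Q_\tau^{jl}=\delta_{mj}\det Q_\tau,\qquad \sum_l\bar\partial_lQ_\tau^{jl}=0 .$$
The last identity is the usual one for the cofactors of a Jacobian matrix. Hence
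$$\sum_{j,l}\bar\partial_l\Big(G_\tau\,\overline{(\zeta_j-\xi_j)}\,Q_\tau^{jl}\Big)=G_\tau\Big(\sum_jQ_\tau^{jj}-|\zeta-\xi|^2\det Q_\tau\Big)=\partial_\tau(G_\tau\det Q_\tau).$$

Integrate over $0\le\tau\le T$. The resulting identity holds in the sense of distributions for locally Lipschitz $Z$, by mollification. It expresses the integrable function $G_T\det Q_T-G_0\det Q_0$ as the divergence of an integrable vector field. So $\int G_T\det Q_T\,dV$ does not depend on $T$.

Now let $T\to\infty$. The region $|\zeta-\xi|\ge1$ contributes $O(T^Ne^{-T})$. On its complement $\det Q_T=T^N(1+O(1/T))$, and $T^Ne^{-T|\zeta-\xi|^2}$ is an approximate identity of mass $\pi^N$. The limit is $\pi^NG(\xi)=\pi^Ng(\xi)$. ∎

**Proposition 3.** *Assume (3) and (4). For all $A,B>0$ there is a constant $C$ such that, whenever $\|g\|_{\Gamma,A,B}<\infty$, we have $\chi g\in\mathcal S$ and*
$$\|u(\chi g)\|\le C\|g\|_{\Gamma,A,B}\qquad\text{for all }u\in\mathcal B .$$

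*Proof.* Let $\|g\|_{\Gamma,A,B}\le1$ and write $\zeta=p+iq$. We apply Lemma 2 with $Z=iz$, choosing $z(\zeta)$ in the tube so that $e^{-iz\cdot\zeta}$ decays away from $\Gamma$ faster than $g$ grows.

**Step 1: the map $z(\zeta)$.** Let $p+\nu(p)$ be the point of the closed convex cone $\Gamma$ nearest to $p$. By the elementary properties of this projection, $\nu$ is Lipschitz, $\nu\in\Gamma^*$, and $\nu\cdot p=-|\nu|^2$. Put
$$\rho=(|\nu|^2+|q|^2)^{1/2},\qquad R=\max(1,\rho).$$

Choose $A_1\ge8A$ with $\alpha(A_1)\ge1$, and define a smoothed version of $\alpha(A_1R)$ by
$$h=h(R)=\Big(\int_R^{R+1}\frac{dr}{\alpha(A_1r)}\Big)^{-1}.$$
Monotonicity and convexity of $\alpha$, and differentiation of $1/h$, give
$$\max\{R,\ 8\alpha(A\rho)\}\le\alpha(A_1R)\le h\le\alpha(2A_1R),\qquad 0\le h'\le h^2. \tag{10}$$

Next put
$$s=1+|p|,\qquad \sigma=\sigma(s)=1+\inf_{\tau>0}\,(s\tau+\gamma(\tau)),\qquad t=\sigma/s .$$
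Some $\tau$ satisfies $s\tau+\gamma(\tau)\le\sigma$. Then $\tau\le t$, so $\gamma(t)\le\sigma$. As functions of $s$, $\sigma$ is nondecreasing and $\sigma/s$ is nonincreasing. It follows that $t$ is Lipschitz in $s\ge1$, with constant $\sigma(1)$, and that $1/s\le t\le\sigma(1)$.

Define
$$z(\zeta)=\frac h{R^2}\,(-q+i\nu)+it\eta\ \in T_t .$$
This map is locally Lipschitz. By (10) and the bounds on $t$,
$$|z|\le C_1h/R,\qquad \|Dz\|\le Ch^2\quad\text{a.e.}, \tag{11}$$
and
$$\operatorname{Im}(z\cdot\zeta)=-h\rho^2/R^2+t\,\eta\cdot p\le-h+h(1)+|\eta|\sigma. \tag{12}$$

**Step 2: the estimate.** We need three bounds. First, (10) gives
$$|g(\zeta)|\le e^{h/4-\beta(|p|/B)}. \tag{13}$$

Second, let $\epsilon=1/(16A_1C_1)$ and $r_0=2A_1R$, so that $\epsilon|z|\le h/(8r_0)$. For $r\le r_0$ we have $\epsilon|z|r\le h/8$. For $r\ge r_0$, convexity and (10) give $\alpha(r)\ge rh/r_0\ge\epsilon|z|r$. Thus $\alpha_*(\epsilon|z|)\le h/8$. By (4), (8) and the inequality $2|z|\le\alpha_*(\epsilon|z|)+\alpha(2/\epsilon)$,
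$$\omega(|z|)+2|z|\le C+h/4. \tag{14}$$

Third, (4) and (8) give $\sigma(s)\le C_\delta+\beta(\delta s)$ for every $\delta>0$. Taking $\delta$ small and iterating (3),
$$\gamma(t)+|\eta|\sigma\le(1+|\eta|)\sigma\le C+\tfrac12\beta(|p|/B). \tag{15}$$

Combining (12)–(15), we obtain
$$|g(\zeta)e^{-iz\cdot\zeta}|\ e^{\omega(|z|)+\gamma(t)+2|z|}\le C\,e^{-h/2-\beta(|p|/B)/2}. \tag{16}$$
Now $h\ge|q|$, and by (3) the function $\beta$ grows at least like a positive power. So the right side of (16), multiplied by any polynomial in $h$ and $|p|$, is integrable over $\mathbb C^N$. The quantities $|\zeta|$, $\|DZ\|$ and $1/t$ are all bounded by such polynomials.

**Step 3: the representation.** For $\xi\in\operatorname{supp}\chi$ we have $|e^{i\xi\cdot z}|\le e^{|z|}$. By (16), Lemma 2 applies at every such $\xi$, and it yields
$$\chi g=\int e_{z(\zeta)}\,\mu(\zeta)\,dV(\zeta),\qquad \mu=\pi^{-N}g(\zeta)\,e^{-iz\cdot\zeta}\det(i\bar\partial z).$$
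By (7) and (16), this integral converges absolutely in every Schwartz seminorm. Hence $\chi g\in\mathcal S$, and we may apply $u$ under the integral sign. Using (16) once more,
$$\|u(\chi g)\|\le\int e^{\omega(|z|)+\gamma(t)}\,|\mu|\,dV\le C .$$
This constant depends on neither $u$ nor $g$. ∎

## 4. The bound on a general space $S^b_a$

Here $\hat f$ need not be analytic. We use the classical Taylor-formula argument for boundary values [9, §3.1], letting the order vary as is customary for ultradistributions.

**Proposition 4.** *For all $A,B>0$ there is a constant $C$ such that $\|u(\hat f)\|\le C\|f\|_{A,B}$ for all $u\in\mathcal B$.*

*Proof.* Let $\|f\|_{A,B}\le1$ and put
$$G(t)=u(\chi e^{-t\eta\cdot p}\hat f)=\int u(e_{x+it\eta})f(x)\,dx .$$
Then $G(t)\to u(\hat f)$ as $t\downarrow0$. Differentiating $G$ replaces $f$ by $-i\eta\cdot\partial f$. Hence, with $B_1=N|\eta|B$,
$$\|G^{(l)}(t)\|\le C_2B_1^lb_l\,e^{\gamma(t)}\quad(0<t\le2),\qquad C_2=\int\frac{e^{\omega(|x|+2|\eta|)}}{a(|x|/A)}\,dx. \tag{17}$$
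The constant $C_2$ is finite by (8), because (2) implies $r^{N+1}a(r)\le Ca(Hr)$.

The numbers $s_l=b_l^{1/l}$ are nondecreasing, and $b(s_l)\le CH^l$. Indeed, $s_l^j\le b_j$ for $j\ge l$, while for $j<l$ condition (2) gives $s_l^l\le CH^lb_js_l^{l-j}$.

Put $\lambda=1+\log H$ and $\epsilon=(2\lambda B_1e^{\lambda+1})^{-1}$. By (8) with $s=s_l/\epsilon$, for all $l\ge l_0$ there is $\tau_l>0$ with
$$\tau_ls_l/\epsilon+\gamma(\tau_l)\le\lambda l .$$
Enlarge $l_0$ so that $\gamma(1)\le\lambda l_0$, and set $t_l=\min(1,\tau_{l_0},\dots,\tau_l)$. Then
$$t_{l+1}\le t_l,\qquad \gamma(t_l)\le\lambda l,\qquad B_1^lb_lt_l^l/l!\le(eB_1\lambda\epsilon)^l=(2e^\lambda)^{-l}. \tag{18}$$

For $0<\delta<1$ let $P_l(t)=\sum_{j<l}G^{(j)}(\delta+t)(-t)^j/j!$. Then
$$P_l(0)=G(\delta),\qquad P_l'(t)=G^{(l)}(\delta+t)\frac{(-t)^{l-1}}{(l-1)!}.$$
Integrating $P_l'$ over $[0,t_l]$ and using (17) and (18) gives
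$$\|P_l(t_l)-G(\delta)\|\le C_2e^{\gamma(\delta)}2^{-l}\to0 .$$
Integrating over $[t_{l+1},t_l]$ instead, and adding the single term $P_{l+1}(t_{l+1})-P_l(t_{l+1})$, gives
$$\|P_{l+1}(t_{l+1})-P_l(t_l)\|\le2C_2e^{\lambda(l+1)}(2e^\lambda)^{-l}=2C_2e^\lambda\,2^{-l}.$$
Finally, $\|P_{l_0}(t_{l_0})\|\le C_2e^{\lambda l_0}\sum_{j<l_0}B_1^jb_j$. Telescoping bounds $\|G(\delta)\|$ independently of $\delta$, $u$ and $f$. Let $\delta\downarrow0$. ∎

## 5. Proof of the theorem

**(a)** Lemma 1 and Proposition 4 give
$$\|c_{\mathbf k}u_{\mathbf k}(\hat f)\|\le C2^{-|\mathbf k|}\|f\|_{A,B}, \tag{19}$$
and $\sum_{\mathbf k}2^{-|\mathbf k|}=2^n$.

**(b)** Let $D$ be the span of $\Psi_0$ and all vectors $\Psi_{\mathbf c}(f)$ with $f=f_1\otimes\dots\otimes f_n$ and $f_j\in S^b_a$. It contains the domain $D_0$ generated from $\Psi_0$ by Wick monomials smeared with functions in $S^b_a$. Since $S^b_a$ is dense in $\mathcal S$, the domain $D_0$ is dense in $\mathcal H$.

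For a Poincaré transformation $\Lambda$, let $f_\Lambda$ be the transformed test function. On generators, with $n=0$ standing for the vacuum, define
$$\varphi_c(f_0)\Psi_{\mathbf c}(f)=\Psi_{(c,\mathbf c)}(f_0\otimes f),\qquad U(\Lambda)\Psi_{\mathbf c}(f)=\Psi_{\mathbf c}(f_\Lambda).$$
For generators $\Phi$ and $\Psi$, the identities
$$\langle\Phi,\varphi_c(f_0)\Psi\rangle=\langle\varphi_{\bar c}(\bar f_0)\Phi,\Psi\rangle,\qquad \langle\Phi,U(\Lambda)\Psi\rangle=\langle U(\Lambda^{-1})\Phi,\Psi\rangle$$
hold term by term, and therefore hold by absolute convergence. Since $D$ is dense and the form is nondegenerate, they show that both operators are well defined on $D$. They also give Hermiticity and pseudounitarity.

The group law, covariance, invariance of $D$, and invariance and cyclicity of $\Psi_0$ are immediate from the definitions. Local commutativity holds term by term. Continuity in $f_0$ follows from (a). The map $\Lambda\mapsto U(\Lambda)\Psi$ is continuous because, by (19), its series converges locally uniformly in $\Lambda$.

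To identify the graph limit, let $\varphi_c^{(m)}$ be the $m$-th partial sum. For a generator $\Psi$, let $\Psi^{(m)}\in D_0$ be its series truncated to all $k_j\le m$. By (a),
$$\Psi^{(m)}\to\Psi,\qquad \varphi_c^{(m)}(f_0)\Psi^{(m)}\to\varphi_c(f_0)\Psi .$$
The graph limit is single-valued, because the formal adjoints $\varphi_{\bar c}^{(m)}(\bar f_0)$ converge on the dense domain $D_0$. So its restriction to $D$ is $\varphi_c(f_0)$.

**(c)** Define
$$\widetilde\Psi_{\mathbf c}(g)=\sum_{\mathbf k}c_{\mathbf k}u_{\mathbf k}(\chi g).$$
This formula does not involve $\theta$, $A$ or $B$. For every choice of these parameters, Lemma 1 and Proposition 3 give
$$\|c_{\mathbf k}u_{\mathbf k}(\chi g)\|\le C2^{-|\mathbf k|}\|g\|_{K_\theta,A,B}.$$
Hence $\widetilde\Psi_{\mathbf c}$ is a continuous linear map on the inductive limit of the spaces $\mathcal E(K_\theta)$. Since $\chi=1$ near the support of every $u_{\mathbf k}$, we have $\widetilde\Psi_{\mathbf c}(\hat f)=\Psi_{\mathbf c}(f)$, so it is the required extension.

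Finally, let $O\supset K\setminus\{0\}$ be an open cone. The closed cones $K_\theta$ decrease to $K$ as $\theta\downarrow0$. By compactness of the unit sphere, $K_\theta\setminus\{0\}\subset O$ for some $\theta>0$. Then $\|g\|_{K_\theta,A,B}\le\|g\|_{O,A,B}$, so $\widetilde\Psi_{\mathbf c}$ is continuous on $\mathcal E(O)$. Thus $K$ is a carrier cone. ∎
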